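# A uniform Liebeck–Shalev theorem for Brauer characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sum of $\varphi(1)^{-2/h}$, taken over the irreducible Brauer characters of a finite quasisimple group of Lie type with Coxeter number $h$, is bounded by an absolute constant in every non-defining characteristic. The exponent is optimal. This extends the theorems of Liebeck and Shalev on character degrees to modular representations and makes them uniform in the rank.

## Introduction

Let $\mathbf G$ be a simple, simply connected algebraic group in characteristic $p$, of rank $r$, with $N$ positive roots and Coxeter number $h=2N/r$. Let $F$ be a Steinberg endomorphism of $\mathbf G$, let $q$ be the absolute value of its eigenvalues on the character lattice, and put $G=\mathbf G^F$. Fix a prime $\ell\ne p$. We study the number $R_n(G)$ of irreducible $\ell$-modular representations of $G$ of dimension at most $n$, and the function
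$$\zeta_G(t)=\sum_{\varphi\in\mathrm{IBr}(G)}\varphi(1)^{-t}.$$
Ordinary characters are included, by taking $\ell$ prime to $|G|$.

For ordinary characters, Liebeck and Shalev [LS2] proved two theorems. If the type is fixed and $q\to\infty$, then $\zeta_G(t)$ tends to $1$ for $t>2/h$ and to infinity for $t<2/h$. If $q$ and $t>0$ are fixed and $r\to\infty$, then $\zeta_G(t)\to1$. Their proofs rely on Lusztig's classification of the irreducible characters.

For Brauer characters the degrees are unknown in general. Guralnick, Larsen and Tiep [GLT] observed that lower bounds for the minimal degree give polynomial bounds for $R_n(G)$. Häsä [Hä] obtained explicit linear bounds by using class numbers, minimal degrees and gap results. These methods only see the first few degrees. As far as we know, the modular analogues of both Liebeck–Shalev theorems have remained open. We settle both by proving a single stronger inequality (Theorem 3.3).

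**Theorem.** *There is an absolute constant $C$ such that $\zeta_G(2/h)\le C$ for all $\mathbf G$, $F$ and $\ell\neq p$. In particular, $R_n(G)\le Cn^{2/h}$ for all $n$.*

There is no restriction on $p$, $q$ or $\ell$, and the exponent $2/h$ is optimal for every type and every $\ell$ (Corollary 3.4). All but finitely many quasisimple groups of Lie type are quotients of such groups $G$, so the theorem holds for all of them. To our knowledge, the independence of the rank is new even for ordinary characters.

The theorem of Bonnafé and Rouquier reduces the problem to isolated Brauer characters. We count these without constructing them. We show that Brauer characters of small degree are linearly independent on elements of small support, and that isolated characters distinguish very few such elements.

Section 1 collects the results that we use. Section 2 counts isolated Brauer characters of bounded degree. Section 3 sums these counts over Levi subgroups and proves the theorem.

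## 1. Background

We write $A\ll B$ if $A\le cB$ for an absolute constant $c$. A function $\tau$ is *subexponential* if $\tau(x)2^{-\epsilon x}$ is bounded on $x\ge0$ for every $\epsilon>0$.

### 1.1. Brauer characters

Let $k=\overline{\mathbb F}_\ell$ and let $H$ be a finite group. For $\varphi\in\mathrm{IBr}(H)$, let $\mathrm{tr}_\varphi:H\to k$ be the trace function of the corresponding simple module. These functions are linearly independent. The value $\mathrm{tr}_\varphi(g)=\mathrm{tr}_\varphi(g_{\ell'})$ is the reduction of $\varphi(g_{\ell'})$.

Let $H_0$ be a normal subgroup with $H/H_0$ abelian, and let $\varphi_0\in\mathrm{IBr}(H_0)$. By Clifford theory, at most $|H:H_0|_{\ell'}$ elements of $\mathrm{IBr}(H)$ lie over $\varphi_0$. If $H/H_0$ is cyclic and $\varphi_0$ has $e$ conjugates, there are exactly $(|H:H_0|/e)_{\ell'}$ of them, all of degree $e\varphi_0(1)$.

### 1.2. Series of Brauer characters

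Let $\mathbf H$ be connected reductive with a Steinberg endomorphism $F$ and dual group $\mathbf H^*$. We write $H=\mathbf H^F$, and similarly for other groups. An $F$-stable Levi subgroup need not lie in an $F$-stable parabolic subgroup. We denote rational Lusztig series by $\mathcal E(H,s)$.

**Theorem 1.1** (Broué–Michel [BM]). *Let $s\in H^*$ be a semisimple $\ell'$-element. The union of the series $\mathcal E(H,ss')$, for $s'$ an $\ell$-element of $C_{H^*}(s)$, is a union of $\ell$-blocks.*

Let $\mathrm{IBr}(H,s)$ be the set of irreducible Brauer characters in these blocks. These sets partition $\mathrm{IBr}(H)$.

**Theorem 1.2** (Bonnafé–Rouquier [BR, Théorème 11.8]). *Suppose that $C_{\mathbf H^*}(s)$ lies in an $F$-stable Levi subgroup $\mathbf L^*$, with dual $\mathbf L$. Then Lusztig induction gives a Morita equivalence between the unions of blocks of $L$ and $H$ attached to $s$. In particular, there is a bijection $\mathrm{IBr}(L,s)\to\mathrm{IBr}(H,s)$ which multiplies degrees by $|H:L|_{p'}$.*

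The element $s$ is *isolated* if $C^\circ_{\mathbf H^*}(s)$ lies in no proper Levi subgroup. We then call the members of $\mathrm{IBr}(H,s)$ *isolated*, and we set
$$\iota_H(t)=\sum_{\varphi\text{ isolated}}\varphi(1)^{-t}.$$
This function is multiplicative on direct products. We need the following standard facts.

* **(a)** An isolated element of an adjoint simple group has order at most $6$. It has order at most $2$ in types $B$, $C$, $D$, and is trivial in type $A$ [Bo1].
* **(b)** The restriction of $\chi\in\mathcal E(H,s)$ to $[\mathbf H,\mathbf H]^F$ has all its constituents in the series of the image of $s$ [Bo2, §11]. Hence an isolated Brauer character of $H$ lies over isolated Brauer characters of $[\mathbf H,\mathbf H]^F$.
* **(c)** Let $\mathbf L$ be an $F$-stable Levi subgroup and $\chi\in\mathcal E(H,s)$. Every constituent of ${}^*R^{\mathbf H}_{\mathbf L}\chi$ lies in the series of a conjugate of $s$, so the order of its central character on $Z(\mathbf L)^F$ divides that of $s$. If $g\in L$ has semisimple part $g_s$ with $C^\circ_{\mathbf H}(g_s)\subseteq\mathbf L$, then $\chi(g)={}^*R^{\mathbf H}_{\mathbf L}\chi(g)$ [GM, §§2.2 and 3.3].

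### 1.3. Classical groups

We call $G$ *classical* if it is $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{Spin}(V)$. We exclude type $B_r$ in characteristic $2$, since type $C_r$ gives an isomorphic finite group with the same Coxeter number. Let $I$ be $\mathrm{GL}(V)$, $\mathrm{GU}(V)$, $\mathrm{Sp}(V)$ or $\mathrm O(V)$ respectively. We write $\mathrm{SL}^+=\mathrm{SL}$ and $\mathrm{SL}^-=\mathrm{SU}$, and likewise for $\mathrm{GL}^\pm$.

The *support* $\operatorname{supp}(g)$ of $g\in G$ is the rank of $g-1$ on $V$. It is invariant under conjugation, is subadditive on products, and does not increase on taking powers.

We use Wall's description of the conjugacy classes [Wa], in particular the following facts.

* **(d)** For $G=\mathrm{SL}^\pm_m(q)$, the number of $G$-classes into which the $I$-class of $g\in G$ splits divides the size of every Jordan block of $g$. If $\operatorname{supp}(g)<m/2$, then $g$ has a block of size $1$, so its class does not split.
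* **(e)** A finite symplectic or orthogonal group of dimension $m$ has at most $2^{O(\sqrt m)}$ unipotent classes, in every characteristic. Indeed, a class is determined by its Jordan type and boundedly many choices for each distinct block size (see also [LSe]).
* **(f)** The group $\mathrm{GL}^\pm_m(q)$ has at most $9q^m$ classes [FG, §3].

**Theorem 1.3** (Liebeck–Shalev [LS1, Theorem 1.1]). *There is an absolute constant $c$ such that, for every non-trivial class $\mathcal C$ of a non-abelian finite simple group $S$, we have $\mathcal C^n=S$ whenever $n\ge c\log|S|/\log|\mathcal C|$.*

## 2. Isolated Brauer characters of small degree

### 2.1. Elements of small support

Fix a non-trivial character $\psi:\mathbb F_q\to k^\times$. The characters of the additive group $Y=\mathrm{Mat}_a(\mathbb F_q)$ are
$$\psi_A(y)=\psi\Big(\sum_{i,j}A_{ij}y_{ij}\Big),\qquad A\in\mathrm{Mat}_a(\mathbb F_q).$$
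The *rank* of $\psi_A$ is that of $A$. Measuring a representation by such ranks is an idea of Howe (see [GuH]). Bounding degrees by orbits of these characters goes back to Landazuri and Seitz [LaS].

**Lemma 2.1.** *Let $f:Y\to k$ be a non-zero linear combination of characters of rank at most $j$. For every $y\in Y$ there is a matrix $e$ of rank at most $2j$ such that $f(y+e)\ne0$.*

*Proof.* Write $f=\sum c_A\psi_A$. Choose $A$ of maximal rank $i$ subject to $c_A\neq0$, and choose an invertible $i\times i$ submatrix of $A$. Let $Y_1$ be the group of matrices supported on the union of its $i$ rows and $i$ columns. Every element of $Y_1$ has rank at most $2i$.

A matrix of rank at most $i$ which agrees with $A$ on these rows and columns equals $A$, because its Schur complement vanishes. So $\psi_A$ is the only character occurring in $f$ with its restriction to $Y_1$. Therefore
$$\sum_{e\in Y_1}\psi_A(e)^{-1}f(y+e)=|Y_1|\,c_A\,\psi_A(y).$$
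The right side is non-zero since $\ell\ne p$. ∎

**Proposition 2.2.** *There is an absolute constant $K\ge1$ with the following property. Let $G$ be classical of rank $r\ge16$, and let $x\ge0$. The functions $\mathrm{tr}_\varphi$, for $\varphi\in\mathrm{IBr}(G)$ of degree at most $q^{xr}$ and with a given central character, are linearly independent on the set of $\ell$-regular elements of support at most $Kx$.*

*Proof.* Put $a=\lfloor r/4\rfloor$, so that $a\ge4$ and $a\ge r/5$. There is a subgroup $\mathrm{SL}_{2a}(q)\le G$ acting on $V$ as the sum of its natural module, at most one copy of the dual, and trivial modules (with scalars extended in the unitary case). Let $Y\cong\mathrm{Mat}_a(\mathbb F_q)$ be its subgroup of block upper unitriangular matrices. An element of $Y$ of rank $i$ has support at most $2i$.

The normaliser of $Y$ contains a copy of $\mathrm{SL}_a(q)$ acting by left multiplication. This group is transitive on independent $i'$-tuples of vectors for $i'<a$. So the orbit of a character of rank $i$ has size at least
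$$q^{\min(i,a-1)(a-1)}\ge q^{ia/2}.$$
Consequently, every character of $Y$ occurring in a $kG$-module of dimension at most $q^{xr}$ has rank at most $10x$.

Let $f$ be a non-trivial linear combination of the given trace functions. Then $f\neq0$. For $g,w\in G$, the function $y\mapsto f(gwyw^{-1})$ on $Y$ is a linear combination of characters of rank at most $10x$. Lemma 2.1 gives:

$(*)$ *If $f(g)\neq0$ and $y$ is conjugate to an element of $Y$, then $f(gye)\ne0$ for some $e\in G$ with $\operatorname{supp}(e)\le40x$.*

Let $y_0\in Y$ correspond to the identity matrix. Its class in $G/Z(G)$ has at least $|\mathrm{SL}_a(q)|\ge q^{r^2/50}$ elements, while $|G|\le q^{3r^2}$. By Theorem 1.3, every element of $G/Z(G)$ is a product of $M$ conjugates of $y_0$, for an absolute constant $M$.

Choose $g$ with $f(g)\neq0$, and conjugates $y_1,\dots,y_M$ of $y_0$ with $gy_1\cdots y_M\in Z(G)$. We construct elements $e_i$ such that
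$$f(gy_1\cdots y_ie_i)\ne0,\qquad \operatorname{supp}(e_i)\le40ix.$$
Take $e_0=1$. Given $e_i$, apply $(*)$ to $gy_1\cdots y_ie_i$ and $e_i^{-1}y_{i+1}e_i$, and set $e_{i+1}=e_ie$.

Since the central character is fixed, we obtain $f(e_M)\neq0$. The $\ell'$-part of $e_M$ gives the same value of $f$ and has no larger support. So $K=40M$ works. ∎

### 2.2. Values of isolated Brauer characters

The next lemma is a version, for conjugacy classes, of the argument by central translation which Geck and Hiss [GH] use for Lusztig series. It does not require $\ell$ to be good.

**Lemma 2.3.** *Let $\varphi\in\mathrm{IBr}(G,s)$ with $s^o=1$. Let $\mathbf L$ be an $F$-stable Levi subgroup, and let $g\in L$ and $z\in Z(\mathbf L)^F$ be $\ell$-regular. If $C^\circ_{\mathbf G}(g_s)$ and $C^\circ_{\mathbf G}(z^og_s)$ lie in $\mathbf L$, then $\varphi(z^og)=\varphi(g)$.*

*Proof.* On $\ell$-regular elements, $\varphi$ is a linear combination of characters $\chi\in\mathcal E(G,ss')$ as in Theorem 1.1. By (c), we may replace $\chi$ by ${}^*R^{\mathbf G}_{\mathbf L}\chi$ at both $g$ and $z^og$. The central character $\omega$ of any constituent has order dividing $o$ times a power of $\ell$. As $z$ is $\ell$-regular, $\omega(z^o)=1$. ∎

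Call two $\ell$-regular elements of $G$ *equivalent* if every isolated Brauer character takes the same value on both.

**Corollary 2.4.** *For every $G$, the number $\iota_G(0)$ of isolated Brauer characters is bounded in terms of $r$.*

*Proof.* It suffices to bound the number of equivalence classes. Let $g=g_su$ be the Jordan decomposition of an $\ell$-regular element, and put $\mathbf C=C_{\mathbf G}(g_s)$. This group is connected, and is determined by an $F$-stable maximal torus and a root subsystem. So the number of $G$-classes of pairs $(\mathbf C,u)$ is bounded in terms of $r$.

Fix such a pair, and put $\mathbf Z=Z(\mathbf C)^\circ$. Apply Lemma 2.3 with $\mathbf L=C_{\mathbf G}(\mathbf Z)$ and $o=60$, as (a) allows. It shows that the equivalence class of $g$ depends only on the class of $g_s\in Z(\mathbf C)^F_{\ell'}$ modulo $60$th powers of elements of $\mathbf Z^F_{\ell'}$. There are at most $60^r|Z(\mathbf C):\mathbf Z|$ such classes, and this is bounded in terms of $r$. ∎

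**Lemma 2.5.** *There is a subexponential function $\tau_0$, independent of $G$ and $\ell$, such that for classical $G$ of rank at least $16$, the $\ell$-regular elements of support at most $b$ meet at most $\tau_0(b)$ equivalence classes.*

*Proof.* We use the following observation. Suppose that there are $n_i$ objects of size $i$ for each $i\ge1$, with $n_i$ subexponential. Then the number of multisets of total size at most $b$ is subexponential, because $\prod_i(1-X^i)^{-n_i}$ converges for $|X|<1$.

Let $g=g_su$ be $\ell$-regular of support at most $b$.

*Linear and unitary groups.* To each $F$-orbit of eigenvalues of $g_s$, attach its length $d$ and the Jordan type $\lambda$ of $u$ on one of the corresponding eigenspaces. Call the multiset of these pairs the type of $g$. Remove the first column from the partition attached to the eigenvalue $1$; it can be recovered from $\dim V$. The sum of the numbers $d|\lambda|$ is then $\operatorname{supp}(g)$. By the observation, the number of types is subexponential in $b$.

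Choose one of our elements $g_1$ in each type that occurs. If $g$ has the type of $g_1$, then $g=zg_0$, where:

* $g_0$ is $I$-conjugate to $g_1$;
* the semisimple parts of $g$ and $g_0$ have the same centraliser $\mathbf L$, a Levi subgroup;
* $z\in Z(\mathbf L)^F$ is $\ell$-regular.

By (a) and Lemma 2.3 with $o=1$, the elements $g$ and $g_0$ are equivalent. By (d), the $I$-class of $g_1$ contains at most $\max(1,2b)$ classes of $G$. This proves the lemma in this case.

*Symplectic and spin groups.* Put $V_0=\ker(g_s^2-1)$. The eigenvalues other than $\pm1$ fall into orbits under inversion and the $q$th power map. Choose an eigenvalue $\alpha$ in each orbit. If the orbit has length $2d$, then $\alpha$ lies in the cyclic group of order $q^d-\varepsilon$ for a sign $\varepsilon$, and the orbit contributes a factor $\mathrm{GL}^\varepsilon_j(q^d)$ to $C_I(g_s)$. Let $A$ be the $\ell'$-part of this cyclic group. Let $\lambda\vdash j$ be the Jordan type of $u$ on the $\alpha$-eigenspace.

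Define the type of $g$ to consist of the multiset of tuples $(d,\varepsilon,\lambda,\alpha A^4)$ and the isometry class of the pair $(V_0,g|_{V_0})$. Since $\sum d|\lambda|\le b$ and $|A:A^4|\le4$, the number of multisets is subexponential.

The image of $g-1$ on $V_0$ lies in a non-degenerate subspace of dimension at most $2b$, and $g$ is trivial on its orthogonal complement in $V_0$. Given the multiset, the pair $(V_0,g|_{V_0})$ is therefore determined by two non-degenerate spaces of dimension at most $2b$, for the eigenvalues $\pm1$, and a unipotent class on each. By (e), the number of types is subexponential.

Again choose an element $g_1$ of each type, and suppose that $g$ has the type of $g_1$. Let $\overline{\mathbf L}$ be the Levi subgroup of the algebraic group $\mathrm{Sp}$ or $\mathrm{SO}$ defined by $V_0$ and the remaining eigenspaces of $g_s$. Let $\mathbf S$ be the product of the centres of its general linear factors. Denote images in $I$ by bars. By the definition of type, there is an $\ell$-regular $z\in\mathbf S^F$ such that $z^{-4}\bar g$ is $I$-conjugate to $\bar g_1$. Moreover, the connected centralisers of the semisimple parts of $\bar g$ and $z^{-4}\bar g$ lie in $\overline{\mathbf L}$.

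Let $\mathbf L$ be the preimage of $\overline{\mathbf L}$ in $\mathbf G$. The identity component of the preimage of $\mathbf S$ is a central torus of $\mathbf L$. Its $F$-fixed points map onto a subgroup of index at most $2$ in $\mathbf S^F$. Hence $z^2$ has an $\ell$-regular preimage $\hat z\in Z(\mathbf L)^F$.

By (a) and Lemma 2.3 with $o=2$, the element $g$ is equivalent to $\hat z^{-2}g$, whose image is $I$-conjugate to $\bar g_1$. The elements of $G$ with image in this $I$-class form at most $8$ classes of $G$. So each type meets at most $8$ equivalence classes. ∎

### 2.3. Counting isolated Brauer characters

**Proposition 2.6.** *There is a subexponential function $\tau$, independent of $G$ and $\ell$, such that every classical $G$ has at most $\tau(x)$ isolated Brauer characters of degree at most $q^{xr}$.*

*Proof.* For $r<16$, use Corollary 2.4. For $r\ge16$, fix a central character. The corresponding trace functions are constant on equivalence classes. By Proposition 2.2 and Lemma 2.5, there are at most $\tau_0(Kx)$ of them.

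In type $A$, isolated Brauer characters have trivial central character, by Lemma 2.3 with $\mathbf L=\mathbf G$. In the other types, $|Z(G)|\le4$. So the total is at most $4\tau_0(Kx)$. ∎

**Corollary 2.7.** *For classical $G$, we have $\iota_G(0)\ll2^{r/6}$ and $\iota_G\big(1/(4r)\big)\ll1$.*

*Proof.* All degrees are at most $q^{3r^2}$, so $\iota_G(0)\le\tau(3r)$. Grouping the degrees into the intervals $[q^{(x-1)r},q^{xr}]$ for integers $x\ge1$ gives
$$\iota_G\big(1/(4r)\big)\le\sum_{x\ge1}\tau(x)\,2^{-(x-1)/4}<\infty.\qquad∎$$

## 3. The zeta function

### 3.1. Passing to a connected centre

Let $\mathbf G\subseteq\widetilde{\mathbf G}$ be a regular embedding: $\widetilde{\mathbf G}$ has connected centre and derived group $\mathbf G$. In type $A$ we take $\widetilde G=\mathrm{GL}^\pm_m(q)$, where $m=r+1$. If $Z(\mathbf G)=1$ and the type is not $A$, we take $\widetilde{\mathbf G}=\mathbf G$. Put $\delta=|\widetilde G:G|_{\ell'}$.

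**Lemma 3.1.** *We have $\zeta_G(2/h)\ll1+\delta^{-1}\zeta_{\widetilde G}(2/h)$.*

*Proof.* Put $E=16K$. First consider $\varphi\in\mathrm{IBr}(G)$ with at most $E$ conjugates under $\widetilde G$. We claim that at least $\delta/E$ elements of $\mathrm{IBr}(\widetilde G)$ of degree at most $E\varphi(1)$ lie over $\varphi$.

In type $A$ this follows from §1.1, since $\widetilde G/G$ is cyclic. In the other types, $G_1=GZ(\widetilde G)$ has index at most $4$ in $\widetilde G$. The character $\varphi$ has $|G_1:G|_{\ell'}$ extensions to $G_1$, and they have distinct central characters. Choosing a character of $\widetilde G$ over each proves the claim.

Each of these characters of $\widetilde G$ lies over at most $E$ characters of $G$. Since $2/h\le1$, the characters $\varphi$ under consideration contribute at most $E^3\delta^{-1}\zeta_{\widetilde G}(2/h)$.

Any remaining characters occur in type $A$ with $r\ge16$. By Brauer's permutation lemma, the cyclic group $\widetilde G/G$ has the same orbit lengths on $\mathrm{IBr}(G)$ as on the $\ell$-regular classes of $G$. By (d), an orbit of $e$ classes consists of elements whose Jordan block sizes are all divisible by $e$. Dividing these sizes by $e$ gives a class of $\mathrm{GL}^\pm_{m/e}(q)$, which determines the orbit. By (f), there are at most $9m^2q^{m/E}$ remaining characters.

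Let $\varphi$ be one of them, write $\varphi(1)=q^{xr}$, and let $\varphi'\neq\varphi$ be a conjugate. These characters have the same central character. By (d), they agree on all $\ell$-regular elements of support less than $m/2$. Proposition 2.2 forces $Kx\ge m/2$. Since $h=m$, we get
$$\varphi(1)^{2/h}\ge q^{r/K}\ge q^{m/(2K)}.$$
The remaining characters therefore contribute at most $9m^2\,2^{-m/(4K)}\ll1$. ∎

### 3.2. A sum over Levi subgroups

Let $\mathbf L$ be an $F$-stable Levi subgroup of $\mathbf G$. Put $W(\mathbf L)=N_{\mathbf G}(\mathbf L)/\mathbf L$ and $L'=[\mathbf L,\mathbf L]^F$. Let $r_i$ and $h_i$ be the ranks and Coxeter numbers of the irreducible components of its root system, and define
$$w(\mathbf L)=\frac{|Z(\mathbf L)^{\circ F}|}{q^{\dim Z(\mathbf L)}}\cdot q^{-\sum_i r_i(1-h_i/h)}\cdot\iota_{L'}(2/h).$$
The group $[\mathbf L,\mathbf L]$ is simply connected. So $L'$ is a direct product of groups of the kind we are studying, one for each $F$-orbit of components.

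**Proposition 3.2.** *We have*
$$\zeta_G(2/h)\ll1+\sum_{\mathbf L}\frac{w(\mathbf L)}{|W(\mathbf L)^F|},$$
*where $\mathbf L$ runs over the $G$-classes of $F$-stable Levi subgroups of $\mathbf G$.*

*Proof.* Such classes correspond to classes of Levi subgroups $\widetilde{\mathbf L}$ of $\widetilde{\mathbf G}$, and to classes of their duals $\widetilde{\mathbf L}^*$. These correspondences preserve $|W(\mathbf L)^F|$.

The centraliser of a semisimple $\ell'$-element $s\in\widetilde G^*$ is connected. Let $\widetilde{\mathbf L}^*$ be the centraliser of its connected centre. This is the smallest Levi subgroup containing $C_{\widetilde{\mathbf G}^*}(s)$. It is $F$-stable, and $s$ is isolated in it. The group $W(\mathbf L)^F$ acts freely on the $\widetilde L^*$-classes of elements $s$ giving this Levi subgroup, because their centralisers lie in it. Theorems 1.1 and 1.2 therefore give
$$\zeta_{\widetilde G}(2/h)\le\sum_{\mathbf L}\frac{|G:L|_{p'}^{-2/h}\;\iota_{\widetilde L}(2/h)}{|W(\mathbf L)^F|}.$$

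We have $|\widetilde L:L'|=|\widetilde G:G|\,|Z(\mathbf L)^{\circ F}|$. By (b) and §1.1,
$$\iota_{\widetilde L}(2/h)\le\delta\,|Z(\mathbf L)^{\circ F}|\,\iota_{L'}(2/h).$$

Each of $|G|_{p'}$ and $|L|_{p'}$ is a product of $r$ factors $|q^d-\varepsilon|$, where $\varepsilon$ is a root of unity and $d$ runs over the degrees of the relevant Weyl group. Such a factor lies between $q^d/4$ and $2q^d$. Since $\mathbf L$ has $\frac12\sum r_ih_i$ positive roots and $h>r$, it follows that
$$|G:L|_{p'}^{-2/h}\le\Big(8^{-r}q^{N-\frac12\sum r_ih_i}\Big)^{-2/h}\le64\,q^{-r+\sum r_ih_i/h}.$$
Now use $r=\dim Z(\mathbf L)+\sum r_i$ and Lemma 3.1. ∎

### 3.3. The uniform bound

**Theorem 3.3.** *We have $\zeta_G(2/h)\ll1$.*

*Proof.* Suppose first that $r<16$. The sum in Proposition 3.2 has boundedly many terms. Each is bounded, by Corollary 2.4 and the inequalities $h_i\le h$. So we may assume that $G$ is classical with $r\ge16$. Put $m=r+1$ in type $A$, and $m=r$ otherwise.

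*Step 1: the Levi subgroups.* A Levi subgroup determines a decomposition
$$m=m_0+\sum_{j\ge1}ja_j.$$
It has $a_j$ blocks of type $\mathrm{GL}_j$ and a distinguished factor of size $m_0$. In types $B$, $C$, $D$, the distinguished factor has type $B_{m_0}$, $C_{m_0}$, $D_{m_0}$ respectively, with $m_0\neq1$ in type $D$. In type $A$, it is the block of size greater than $m/2$ if there is one, and otherwise $m_0=0$. Each decomposition corresponds to at most two $\mathbf G$-classes.

Fix a $\mathbf G$-class containing an $F$-stable member $\mathbf L$. By the Lang–Steinberg theorem, its contribution to the sum in Proposition 3.2 is the average of $w(\mathbf L_v)$ over $v\in W(\mathbf L)$, where $\mathbf L_v$ is obtained by twisting with $v$.

The endomorphism $vF$ acts on the non-distinguished blocks through an element $\sigma$ of
$$\mathcal W=\prod_jS_{a_j}\quad\text{in type }A,\qquad \mathcal W=\prod_j\big(\{\pm1\}\wr S_{a_j}\big)\quad\text{otherwise}.$$
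As $v$ varies, $\sigma$ is uniformly distributed on $\mathcal W$ or, in type $D$, possibly on a coset of a subgroup of index $2$. For non-negative functions, we may average over all of $\mathcal W$ at the cost of a factor $2$.

A cycle of $\sigma$ of length $d$ on blocks of size $j$ contributes a factor $\mathrm{SL}^\varepsilon_j(q^d)$ to $L_v'$. Here $\varepsilon=1$ for linear groups, $\varepsilon=(-1)^d$ for unitary groups, and $\varepsilon$ is the sign of the signed cycle otherwise. Moreover,
$$\frac{|Z(\mathbf L_v)^{\circ F}|}{q^{\dim Z(\mathbf L_v)}}\le2\prod_{\text{cycles}}(1-\varepsilon q^{-d}).$$
The factor $2$ accounts for the determinant condition in type $A$.

*Step 2: the distinguished factor.* Let $D$ be its contribution to the last two factors in the definition of $w(\mathbf L_v)$. We claim that
$$D\ll2^{-\min(m_0,\,m-m_0)/4}.\tag{1}$$
Its rank $r_0$ is at least $m_0-1$, and its components satisfy $h_i/h\le m_0/m$.

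If $m_0\le m/2$, Corollaries 2.4 and 2.7 give $D\ll2^{-(m_0-1)/2}\,2^{m_0/6}$, which implies (1).

If $m_0>m/2$, then $r_0\ge m/4$. Since $h\le2m$, we have $2/h\ge1/(4r_0)$. Corollary 2.7 now gives
$$D\ll q^{-r_0(1-m_0/m)}\le2^{-(m-m_0)/4}.$$
This proves (1).

*Step 3: the other blocks.* Let $u_j$ be the largest number of isolated Brauer characters of a group $\mathrm{SL}^\pm_j(Q)$, over all $Q$ and all non-defining primes. Then $u_1=1$, and $u_j\ll2^{j/6}$ by Corollary 2.7.

A non-distinguished block of size $j\ge2$ has rank $j-1$ and Coxeter number $j\le2h/3$. So the contribution of our $\mathbf G$-class is
$$\ll2^{-\min(m_0,\,m-m_0)/4}\prod_{j\ge1}E_j(a_j),$$
where $E_j(a)$ is the average, over $S_a$ or $\{\pm1\}\wr S_a$, of
$$q^{-a(j-1)/3}\prod_{\text{cycles}}u_j\,(1-\varepsilon q^{-d}).$$

For $j=1$, this expression is $\det(1-q^{-1}\sigma)$, where $\sigma$ is viewed as a signed permutation matrix and is replaced by $-\sigma$ in the unitary case. Expand it in exterior powers and take invariants. For $a\geq1$, the average is $1\mp q^{-1}$ over $S_a$, and $1$ over $\{\pm1\}\wr S_a$. Thus $E_1(a)\le2$ for all $a$.

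For $j\ge2$, bound the factor of each cycle by $2u_j$ and use the cycle index identity
$$\sum_{a\ge0}\frac{X^a}{a!}\sum_{\sigma\in S_a}U^{\#\text{cycles of }\sigma}=(1-X)^{-U}.$$
This gives
$$\sum_{a\ge0}E_j(a)\le\big(1-2^{-(j-1)/3}\big)^{-2u_j}.$$

*Step 4: summation.* The numbers $m_0$ and $a_j$ for $j\ge2$ determine $a_1$. Hence the sum in Proposition 3.2 is
$$\ll\ \sum_{m_0=0}^m2^{-\min(m_0,\,m-m_0)/4}\ \prod_{j\ge2}\big(1-2^{-(j-1)/3}\big)^{-2u_j}.$$
The sum over $m_0$ is bounded independently of $m$. The product converges because $u_j\ll2^{j/6}$. ∎

### 3.4. Consequences

**Corollary 3.4.** *Suppose that $G$ is quasisimple. There are absolute constants $C,c>0$, and a constant $c_r>0$ depending only on $r$, such that for every $\ell\neq p$:*

1. *$R_n(G)\le Cn^{2/h}$ for all $n\ge1$;*
2. *$1\le\zeta_G(t)\le1+Cq^{-cr(t-2/h)}$ for $t\ge2/h$;*
3. *$\zeta_G(t)\ge c_r\,q^{N(2/h-t)}$ for $0\le t\le2/h$.*

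*Proof.* Part (1) follows from $R_n(G)\,n^{-2/h}\le\zeta_G(2/h)$.

By the Landazuri–Seitz bounds [LaS], every non-trivial $\varphi\in\mathrm{IBr}(G)$ has degree at least $q^{cr}$ for an absolute $c>0$. So $\zeta_G(t)-1\le q^{-cr(t-2/h)}\zeta_G(2/h)$, which gives (2).

For (3), let $l=|\mathrm{IBr}(G)|$, so that $l=|G|^{-1}\sum|C_G(g)|$, summed over the $\ell$-regular elements $g$. By [BPS], the proportion of such elements is bounded below in terms of $r$ alone. By [FG, §6], so is $q^{-r}|C_G(g)|$. Hence $q^{-r}l$ is bounded below in terms of $r$. Since $\sum\varphi(1)^2\le|G|$, convexity gives
$$\zeta_G(t)\ge l\,(|G|/l)^{-t/2}.$$
Part (3) follows from $|G|\le2^rq^{2N+r}$ and $r=2N/h$. ∎

Thus, for a fixed type and $q\to\infty$, the function $\zeta_G(t)$ tends to $1$ for $t>2/h$ and to infinity for $0\le t<2/h$. For fixed $t>0$ and $r\to\infty$, it tends to $1$ uniformly in $q$. All these limits are uniform in $\ell$.

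## References

[BPS] L. Babai, P. P. Pálfy and J. Saxl, On the number of $p$-regular elements in finite simple groups, *LMS J. Comput. Math.* 12 (2009).

[Bo1] C. Bonnafé, Quasi-isolated elements in reductive groups, *Comm. Algebra* 33 (2005).

[Bo2] C. Bonnafé, *Sur les caractères des groupes réductifs finis à centre non connexe*, Astérisque 306 (2006).

[BR] C. Bonnafé and R. Rouquier, Catégories dérivées et variétés de Deligne–Lusztig, *Publ. Math. IHÉS* 97 (2003).

[BM] M. Broué and J. Michel, Blocs et séries de Lusztig dans un groupe réductif fini, *J. Reine Angew. Math.* 395 (1989).

[FG] J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, *Trans. Amer. Math. Soc.* 364 (2012).

[GH] M. Geck and G. Hiss, Basic sets of Brauer characters of finite groups of Lie type, *J. Reine Angew. Math.* 418 (1991).

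[GM] M. Geck and G. Malle, *The Character Theory of Finite Groups of Lie Type*, Cambridge University Press, 2020.

[GLT] R. Guralnick, M. Larsen and P. H. Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, *Duke Math. J.* 161 (2012).

[GuH] S. Gurevich and R. Howe, Small representations of finite classical groups, in *Representation Theory, Number Theory, and Invariant Theory*, Progr. Math. 323, 2017.

[Hä] J. Häsä, Growth of cross-characteristic representations of finite quasisimple groups of Lie type, *J. Algebra* 407 (2014).

[LaS] V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974).

[LSe] M. W. Liebeck and G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, Amer. Math. Soc., 2012.

[LS1] M. W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, *Ann. of Math.* 154 (2001).

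[LS2] M. W. Liebeck and A. Shalev, Character degrees and random walks in finite groups of Lie type, *Proc. London Math. Soc.* 90 (2005).

[Wa] G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, *J. Austral. Math. Soc.* 3 (1963).
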